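\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfSP}{\mathsf{SP}}
\newcommand{\sfRSP}{\mathsf{RSP}}
\newcommand{\sfposet}{\mathsf{poset}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\sh}{\mathrm{sh}}

\title[An elementary classification of $0$-Hecke modules]
{An elementary classification of the $0$-Hecke modules of regular Schur
labeled skew shape posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
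Kim, Lee, and Oh proved that the $0$-Hecke modules of two regular Schur
labeled skew shape posets are isomorphic exactly when the posets have the same
skew shape. We give a short proof directly from the definitions. The shape is
read from the images of the generators $\pi_i$: the images that generate the
module give the row lengths, and the images that contain a nonzero submodule
give the column lengths. We also give short proofs of two companion results,
on weak Bruhat intervals and on dual plactic-closed sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Schur labeled skew shape poset} is the poset of boxes of a skew Young
diagram, labeled by $[n] := \{1,2,\ldots,n\}$ so that the labels decrease
along rows and increase down columns. These are the posets in Stanley's
$P$-partitions conjecture of 1972 \cite{Sta}. \emph{Regular posets} go back to
Bj\"orner--Wachs \cite{BW}, who showed in 1991 that they are the posets on
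$[n]$ whose linear extensions form a weak Bruhat interval. We write $\sfRSP_n$
for the set of posets on $[n]$ that belong to both families. Each
$P \in \sfRSP_n$ comes from a canonical labeled diagram $\tau_P$.

In 2002, Duchamp--Hivert--Thibon \cite{DHT} made the $0$-Hecke algebra
$H_n(0)$ act on the linear extensions of any poset $P$ on $[n]$. Kim--Lee--Oh
\cite{KLO} studied a left-module version $\sfM_P$ of this construction. Their
main theorem \cite[Theorem 5.5]{KLO} is the classification
\begin{equation}\label{eq: main}
\sfM_P \cong \sfM_Q \iff \sh(\tau_P) = \sh(\tau_Q)
\qquad (P, Q \in \sfRSP_n).
\end{equation}
To prove it, they realize $\sfM_P$ as a weak Bruhat interval module, construct
its projective cover and its injective hull, and read the row lengths from the
first and the column lengths from the second. This relies on the theorem of
Bj\"orner--Wachs, Huang's decomposition of projective modules \cite{Hua}, a
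lemma of Kim--Yoo on their radicals \cite{KY}, the self-injectivity of
$H_n(0)$, and the twists of interval modules computed in \cite{JKLO}.

Later, Liao--Yang--Yu \cite{LYY} proved, in every Coxeter type, that two weak
Bruhat interval modules are isomorphic exactly when there is a
descent-preserving isomorphism between their intervals. This gives a second
route to \eqref{eq: main}, once the intervals arising from $\sfRSP_n$ have
been classified as in \cite[Theorem 4.7]{KLO}.

Our purpose is to prove \eqref{eq: main} without any of these results. The
proof occupies Sections~\ref{sec: tableau} and~\ref{sec: classification} and
uses only the definitions recalled in Section~\ref{sec: prelim}.

In Section~\ref{sec: tableau}, we check directly that $\sfM_P$ is isomorphic
to a module $X$ spanned by the standard Young tableaux of shape $\sh(\tau_P)$
(Proposition~\ref{prop: model}). This module is taken from
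\cite[Appendix A]{KLO}, and for partition shapes it is due to Searles
\cite{Sea}.

In Section~\ref{sec: classification}, we recover the shape from $X$. Let
$\alpha_1, \alpha_2, \ldots$ be the row lengths from the top and
$\beta_1, \beta_2, \ldots$ the column lengths from the left. We show in
Lemma~\ref{lem: tests} that, for $i \in [n-1]$,
\begin{align*}
\text{$\pi_i X$ generates $X$}
&\iff i \in \{\alpha_1, \alpha_1 + \alpha_2, \ldots\},\\
\text{$\pi_i X$ contains a nonzero submodule}
&\iff i \in \{\beta_1, \beta_1 + \beta_2, \ldots\}.
\end{align*}
These two tests are the simplification offered here. They replace the
projective cover and injective hull in the first route, and the general
isomorphism theorem in the second. The plan of recovering row and column
lengths is that of \cite{KLO}. It is also noted without proof in
\cite[Section 7.1.2]{KLO} that the descent sets of the two ends of an interval
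are invariants of its module, and our tests make this explicit for $X$.

Section~\ref{sec: further} is not needed for \eqref{eq: main}. There we use
the same tableau description to reprove
\cite[Theorems 3.9, 4.7, and 6.4]{KLO}.

\section{Preliminaries}\label{sec: prelim}

We fix a positive integer $n$, since for $n = 0$ there is nothing to classify.

\subsection{Skew diagrams and tableaux}

For partitions $\mu \subseteq \lambda$, the \emph{skew diagram} $\lambda/\mu$
is the set of boxes $D = \{(r,c) \mid \mu_r < c \le \lambda_r\}$. Rows are
numbered from the top and columns from the left. All our diagrams have $n$
boxes and are \emph{basic}, that is, they have no empty row or column.

Write $a \le b$ if the box $a$ is weakly above and weakly left of the box $b$.
Since $\lambda$ and $\mu$ are weakly decreasing,
\begin{equation}\label{eq: rectangle}
\text{if $a \le b$ in $D$, then $D$ contains the rectangle with corners $a$
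and $b$.}
\end{equation}
Two boxes are incomparable exactly when one is strictly above and strictly
right of the other. Boxes are \emph{adjacent} if they share an edge, and the
\emph{components} of $D$ are its connected components under adjacency. They
are arranged from upper right to lower left, and by \eqref{eq: rectangle}
comparable boxes lie in the same component.

A \emph{standard Young tableau} of shape $D$ is an order-preserving bijection
$T: D \to [n]$, and $\SYT(D)$ is the set of these. Numbering the boxes row by
row from the top gives a standard Young tableau $T_D$. Numbering them column
by column from the left gives another, $T'_D$. With $s_i := (i,i+1) \in \SG_n$,
the filling $s_i T$ is $T$ with the entries $i$ and $i+1$ exchanged.

\subsection{Regular posets and Schur labeled skew shape posets}

A poset $P$ on $[n]$ is \emph{regular} if, whenever $x \preceq_P z$ and the
integer $y$ lies strictly between the integers $x$ and $z$, we have
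$x \preceq_P y$ or $y \preceq_P z$.

A \emph{Schur labeling} of shape $\sh(\tau) = D$ is a bijection
$\tau: D \to [n]$ that decreases from left to right in rows and increases from
top to bottom in columns. It defines a poset $\sfposet(\tau)$ on $[n]$, in
which $\tau(a) \preceq \tau(b)$ if and only if $a \le b$. Let $\sfSP_n$ be the
set of posets obtained in this way and $\sfRSP_n$ the set of its regular
members.

Permuting the labeled components of $\tau$ does not change $\sfposet(\tau)$.
Following \cite{KLO}, for $P \in \sfSP_n$ we let $\tau_P$ be the Schur
labeling with $\sfposet(\tau_P) = P$ in which the smallest labels of the
components increase from top to bottom.

\subsection{The $0$-Hecke algebra and modules arising from posets}

The $\C$-algebra $H_n(0)$ has generators $\pi_1, \ldots, \pi_{n-1}$, subject
to the braid relations and $\pi_i^2 = \pi_i$. For a poset $P$ on $[n]$ and for
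$\gamma \in \SG_n$, put
\begin{align*}
\Sigma_L(P) &:= \{\sigma \in \SG_n \mid
  \text{$\sigma(x) \le \sigma(z)$ whenever $x \preceq_P z$}\},\\
\Des_L(\gamma) &:= \{i \in [n-1] \mid \gamma^{-1}(i) > \gamma^{-1}(i+1)\}.
\end{align*}
The left $H_n(0)$-module $\sfM_P$ of \cite[Definition 2.8]{KLO} has basis
$\Sigma_L(P)$ and action
\begin{equation}\label{eq: action on M}
\pi_i \cdot \gamma =
\begin{cases}
\gamma & \text{if $i \in \Des_L(\gamma)$},\\
s_i\gamma & \text{if $i \notin \Des_L(\gamma)$ and
  $s_i\gamma \in \Sigma_L(P)$},\\
0 & \text{otherwise}.
\end{cases}
\end{equation}

\section{A tableau description of $\sfM_P$ for $P \in \sfRSP_n$}
\label{sec: tableau}

In this section, we show that $\sfM_P$ depends only on the shape of $\tau_P$.
Fix $P \in \sfRSP_n$, and put $\tau = \tau_P$ and
$D = \lambda/\mu = \sh(\tau)$. Regularity enters only through the next lemma.
It is one direction of \cite[Lemma 3.6]{KLO}, and the first paragraph of the
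proof follows the argument given there.

\begin{lemma}\label{lem: labels}
If $a \ne b$ are boxes of $D$ and $a$ is weakly above and weakly right of $b$,
then $\tau(a) < \tau(b)$.
\end{lemma}

\begin{proof}
Let $y$ be an integer between two labels of a component. Walking from one of
these labels to the other through adjacent boxes, we either meet $y$ or pass
two adjacent boxes whose labels lie on opposite sides of $y$. In the second
case, regularity makes $y$ comparable to one of those two labels. In both
cases $y$ belongs to the component. Thus the labels of each component form an
interval of integers. By the definition of $\tau_P$, they are smaller than all
labels in lower components.

We now use induction on the distance from $a = (r,c)$ to $b$. If the two boxes
share a row or a column, the claim holds because $\tau$ is a Schur labeling.
So let $b$ be strictly below and strictly left of $a$. If $D$ contains a box
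$a' \in \{(r,c-1), (r+1,c)\}$, then $\tau(a) < \tau(a') < \tau(b)$ by
induction. Otherwise $\lambda_{r+1} \le c-1 = \mu_r$, so rows $r$ and $r+1$
share no column. Then $b$ lies in a lower component than $a$, and again
$\tau(a) < \tau(b)$.
\end{proof}

Let $T \in \SYT(D)$, and let $a$ and $b$ be the boxes containing $i$ and
$i+1$. If they are comparable, then $a < b$, and they are adjacent by
\eqref{eq: rectangle}. Moreover, $s_iT$ is standard exactly when they are
incomparable. This leaves four cases, in which the last column comes from
Lemma~\ref{lem: labels}:
\begin{equation}\label{eq: four cases}
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c|c}
\text{position of $b$ relative to $a$} & \text{$s_iT$ standard}
  & \text{labels}\\ \hline
\text{immediately right} & \text{no} & \tau(a) > \tau(b)\\
\text{strictly above, strictly right} & \text{yes} & \tau(a) > \tau(b)\\
\text{immediately below} & \text{no} & \tau(a) < \tau(b)\\
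\text{strictly below, strictly left} & \text{yes} & \tau(a) < \tau(b)
\end{array}
\end{equation}

\begin{proposition}\label{prop: model}
The rule
\begin{equation}\label{eq: action on X}
\pi_i \cdot T =
\begin{cases}
T & \text{if $i$ is in an earlier column than $i+1$},\\
0 & \text{if $i$ is in the same column as $i+1$},\\
s_iT & \text{if $i$ is in a later column than $i+1$}
\end{cases}
\end{equation}
makes $X_D := \C\,\SYT(D)$ an $H_n(0)$-module isomorphic to $\sfM_P$.
\end{proposition}

\begin{proof}
Since $\tau$ is a poset isomorphism from $D$ to $P$, the map
$T \mapsto T\tau^{-1}$ is a bijection from $\SYT(D)$ to $\Sigma_L(P)$. It
commutes with left multiplication by $s_i$. In the notation above,
$i \in \Des_L(T\tau^{-1})$ means that $\tau(a) > \tau(b)$. By
\eqref{eq: four cases}, the bijection therefore turns \eqref{eq: action on M}
into \eqref{eq: action on X}.
\end{proof}

\section{The classification of $\sfM_P$'s for $P \in \sfRSP_n$}
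\label{sec: classification}

We keep the notation of Section~\ref{sec: tableau} and recover $D$ from the
module $X = X_D$. The proof uses a source and a sink tableau, a familiar
device for tableau modules of $H_n(0)$ (see \cite{TvW}).

\begin{lemma}\label{lem: tests}
Let $i \in [n-1]$.
\begin{enumerate}
\item[(1)] The subspace $\pi_i X$ generates the module $X$ if and only if $i$
is the last entry of a row of $T_D$.
\item[(2)] The subspace $\pi_i X$ contains a nonzero submodule of $X$ if and
only if $i$ is the last entry of a column of $T'_D$.
\end{enumerate}
\end{lemma}
```

Part (1) above, and the matching line of the introduction, have the condition reversed: $\pi_i X$ generates $X$ exactly when $i$ is **not** the last entry of a row. The corrected and complete paper follows and replaces the text above.

```latex
\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
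\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfSP}{\mathsf{SP}}
\newcommand{\sfRSP}{\mathsf{RSP}}
\newcommand{\sfposet}{\mathsf{poset}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\sh}{\mathrm{sh}}

\title[An elementary classification of $0$-Hecke modules]
{An elementary classification of the $0$-Hecke modules of regular Schur
labeled skew shape posets}

\begin{document}

\begin{abstract}
Kim, Lee, and Oh proved that the $0$-Hecke modules of two regular Schur
labeled skew shape posets are isomorphic exactly when the posets have the same
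skew shape. We give a short proof directly from the definitions. The shape is
read from the images of the generators $\pi_i$. Asking which images generate
the module gives the row lengths, and asking which contain a nonzero submodule
gives the column lengths. We also give short proofs of the companion results
on weak Bruhat intervals and on dual plactic-closed sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Schur labeled skew shape poset} is the poset of boxes of a skew Young
diagram, labeled by $[n] := \{1,2,\ldots,n\}$ so that the labels decrease
along rows and increase down columns. These are the posets in Stanley's
$P$-partitions conjecture of 1972 \cite{Sta}. \emph{Regular posets} go back to
Bj\"orner--Wachs \cite{BW}, who showed in 1991 that they are the posets on
$[n]$ whose linear extensions form a weak Bruhat interval. We write $\sfRSP_n$
for the set of posets on $[n]$ that belong to both families. Each
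$P \in \sfRSP_n$ comes from a canonical labeled diagram $\tau_P$.

In 2002, Duchamp--Hivert--Thibon \cite{DHT} made the $0$-Hecke algebra
$H_n(0)$ act on the linear extensions of any poset $P$ on $[n]$. Kim--Lee--Oh
\cite{KLO} studied a left-module version $\sfM_P$ of this construction. Their
main theorem \cite[Theorem 5.5]{KLO} is the classification
\begin{equation}\label{eq: main}
\sfM_P \cong \sfM_Q \iff \sh(\tau_P) = \sh(\tau_Q)
\qquad (P, Q \in \sfRSP_n).
\end{equation}
To prove it, they realize $\sfM_P$ as a weak Bruhat interval module, construct
its projective cover and its injective hull, and read the row lengths from the
first and the column lengths from the second. This relies on the theorem of
Bj\"orner--Wachs, Huang's decomposition of projective modules \cite{Hua}, a
lemma of Kim--Yoo on their radicals \cite{KY}, the self-injectivity of
$H_n(0)$, and the twists of interval modules computed in \cite{JKLO}.

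Later, Liao--Yang--Yu \cite{LYY} proved, in every Coxeter type, that two weak
Bruhat interval modules are isomorphic exactly when there is a
descent-preserving isomorphism between their intervals. This gives a second
route to \eqref{eq: main}, once the intervals arising from $\sfRSP_n$ have
been classified as in \cite[Theorem 4.7]{KLO}.

Our purpose is to prove \eqref{eq: main} without any of these results. The
proof occupies Sections~\ref{sec: tableau} and~\ref{sec: classification} and
uses only the definitions recalled in Section~\ref{sec: prelim}.

In Section~\ref{sec: tableau}, we check directly that $\sfM_P$ is isomorphic
to a module $X$ spanned by the standard Young tableaux of shape $\sh(\tau_P)$
(Proposition~\ref{prop: model}). This module is taken from
\cite[Appendix A]{KLO}, and for partition shapes it is due to Searles
\cite{Sea}.

In Section~\ref{sec: classification}, we recover the shape from $X$. Let
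$\alpha_1, \alpha_2, \ldots$ be the row lengths from the top and
$\beta_1, \beta_2, \ldots$ the column lengths from the left. We show in
Lemma~\ref{lem: tests} that, for each generator $\pi_i$ of $H_n(0)$,
\begin{align*}
\text{$\pi_i X$ generates $X$}
&\iff i \notin \{\alpha_1, \alpha_1 + \alpha_2, \ldots\},\\
\text{$\pi_i X$ contains a nonzero submodule}
&\iff i \in \{\beta_1, \beta_1 + \beta_2, \ldots\}.
\end{align*}
These two tests are the simplification offered here. They replace the
projective cover and injective hull in the first route, and the general
isomorphism theorem in the second. The plan of recovering row and column
lengths is that of \cite{KLO}. It is also noted without proof in
\cite[Section 7.1.2]{KLO} that the descent sets of the two ends of an interval
are invariants of its module, and our tests make this explicit for $X$.

Section~\ref{sec: further} is not needed for \eqref{eq: main}. There we use
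the same tableau description to reprove
\cite[Theorems 3.9, 4.7, and 6.4]{KLO}.

\section{Preliminaries}\label{sec: prelim}

We fix a positive integer $n$, since for $n = 0$ there is nothing to classify.

\subsection{Skew diagrams and tableaux}

For partitions $\mu \subseteq \lambda$, the \emph{skew diagram} $\lambda/\mu$
is the set of boxes $D = \{(r,c) \mid \mu_r < c \le \lambda_r\}$. Rows are
numbered from the top and columns from the left. All our diagrams have $n$
boxes and are \emph{basic}, that is, they have no empty row or column.

Write $a \le b$ if the box $a$ is weakly above and weakly left of the box $b$.
Since $\lambda$ and $\mu$ are weakly decreasing,
\begin{equation}\label{eq: rectangle}
\text{if $a \le b$ in $D$, then $D$ contains the rectangle with corners $a$
and $b$.}
\end{equation}
Two boxes are incomparable exactly when one is strictly above and strictly
right of the other. Boxes are \emph{adjacent} if they share an edge, and the
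\emph{components} of $D$ are its connected components under adjacency. They
are arranged from upper right to lower left, and by \eqref{eq: rectangle}
comparable boxes lie in the same component.

A \emph{standard Young tableau} of shape $D$ is an order-preserving bijection
$T: D \to [n]$, and $\SYT(D)$ is the set of these. Numbering the boxes row by
row from the top gives a standard Young tableau $T_D$. Numbering them column
by column from the left gives a standard Young tableau $T'_D$. With
$s_i := (i,i+1) \in \SG_n$, the filling $s_i T$ is $T$ with the entries $i$
and $i+1$ exchanged.

\subsection{Regular posets and Schur labeled skew shape posets}

A poset $P$ on $[n]$ is \emph{regular} if, whenever $x \preceq_P z$ and the
integer $y$ lies strictly between the integers $x$ and $z$, we have
$x \preceq_P y$ or $y \preceq_P z$.

A \emph{Schur labeling} of shape $\sh(\tau) = D$ is a bijection
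$\tau: D \to [n]$ that decreases from left to right in rows and increases from
top to bottom in columns. It defines a poset $\sfposet(\tau)$ on $[n]$, in
which $\tau(a) \preceq \tau(b)$ if and only if $a \le b$. Let $\sfSP_n$ be the
set of posets obtained in this way and $\sfRSP_n$ the set of its regular
members.

Permuting the labeled components of $\tau$ does not change $\sfposet(\tau)$.
Following \cite{KLO}, for $P \in \sfSP_n$ we let $\tau_P$ be the Schur
labeling with $\sfposet(\tau_P) = P$ in which the smallest labels of the
components increase from top to bottom.

\subsection{The $0$-Hecke algebra and modules arising from posets}

The $\C$-algebra $H_n(0)$ has generators $\pi_1, \ldots, \pi_{n-1}$, subject
to the braid relations and $\pi_i^2 = \pi_i$. For a poset $P$ on $[n]$ and for
$\gamma \in \SG_n$, put
\begin{align*}
\Sigma_L(P) &:= \{\sigma \in \SG_n \mid
  \text{$\sigma(x) \le \sigma(z)$ whenever $x \preceq_P z$}\},\\
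\Des_L(\gamma) &:= \{i \in [n-1] \mid \gamma^{-1}(i) > \gamma^{-1}(i+1)\}.
\end{align*}
The left $H_n(0)$-module $\sfM_P$ of \cite[Definition 2.8]{KLO} has basis
$\Sigma_L(P)$ and action
\begin{equation}\label{eq: action on M}
\pi_i \cdot \gamma =
\begin{cases}
\gamma & \text{if $i \in \Des_L(\gamma)$},\\
s_i\gamma & \text{if $i \notin \Des_L(\gamma)$ and
  $s_i\gamma \in \Sigma_L(P)$},\\
0 & \text{otherwise}.
\end{cases}
\end{equation}

\section{A tableau description of $\sfM_P$ for $P \in \sfRSP_n$}
\label{sec: tableau}

In this section, we show that $\sfM_P$ depends only on the shape of $\tau_P$.
Fix $P \in \sfRSP_n$, and put $\tau = \tau_P$ and
$D = \lambda/\mu = \sh(\tau)$. Regularity enters only through the next lemma.
It is one direction of \cite[Lemma 3.6]{KLO}, and the first paragraph of the
proof follows the argument given there.

\begin{lemma}\label{lem: labels}
If $a \ne b$ are boxes of $D$ and $a$ is weakly above and weakly right of $b$,
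then $\tau(a) < \tau(b)$.
\end{lemma}

\begin{proof}
Let $y$ be an integer between two labels of a component. Walking from one of
these labels to the other through adjacent boxes, we either meet $y$ or pass
two adjacent boxes whose labels lie on opposite sides of $y$. In the second
case, regularity makes $y$ comparable to one of those two labels. In both
cases $y$ belongs to the component. Thus the labels of each component form an
interval of integers. By the definition of $\tau_P$, they are smaller than all
labels in lower components.

We now use induction on the distance from $a = (r,c)$ to $b$. If the two boxes
share a row or a column, the claim holds because $\tau$ is a Schur labeling.
So let $b$ be strictly below and strictly left of $a$. If $D$ contains a box
$a' \in \{(r,c-1), (r+1,c)\}$, then $\tau(a) < \tau(a') < \tau(b)$ by
induction. Otherwise $\lambda_{r+1} \le c-1 = \mu_r$, so rows $r$ and $r+1$
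share no column. Then $b$ lies in a lower component than $a$, and again
$\tau(a) < \tau(b)$.
\end{proof}

Let $T \in \SYT(D)$, and let $a$ and $b$ be the boxes containing $i$ and
$i+1$. If they are comparable, then $a < b$, and they are adjacent by
\eqref{eq: rectangle}. Moreover, $s_iT$ is standard exactly when they are
incomparable. This leaves four cases, in which the last column comes from
Lemma~\ref{lem: labels}:
\begin{equation}\label{eq: four cases}
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c|c}
\text{position of $b$ relative to $a$} & \text{$s_iT$ standard}
  & \text{labels}\\ \hline
\text{immediately right} & \text{no} & \tau(a) > \tau(b)\\
\text{strictly above, strictly right} & \text{yes} & \tau(a) > \tau(b)\\
\text{immediately below} & \text{no} & \tau(a) < \tau(b)\\
\text{strictly below, strictly left} & \text{yes} & \tau(a) < \tau(b)
\end{array}
\end{equation}

\begin{proposition}\label{prop: model}
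The rule
\begin{equation}\label{eq: action on X}
\pi_i \cdot T =
\begin{cases}
T & \text{if $i$ is in an earlier column than $i+1$},\\
0 & \text{if $i$ is in the same column as $i+1$},\\
s_iT & \text{if $i$ is in a later column than $i+1$}
\end{cases}
\end{equation}
makes $X_D := \C\,\SYT(D)$ an $H_n(0)$-module isomorphic to $\sfM_P$.
\end{proposition}

\begin{proof}
Since $\tau$ is a poset isomorphism from $D$ to $P$, the map
$T \mapsto T\tau^{-1}$ is a bijection from $\SYT(D)$ to $\Sigma_L(P)$. It
commutes with left multiplication by $s_i$. In the notation above,
$i \in \Des_L(T\tau^{-1})$ means that $\tau(a) > \tau(b)$. By
\eqref{eq: four cases}, the bijection therefore turns \eqref{eq: action on M}
into \eqref{eq: action on X}.
\end{proof}

\section{The classification of $\sfM_P$'s for $P \in \sfRSP_n$}
\label{sec: classification}

We keep the notation of Section~\ref{sec: tableau} and recover $D$ from the
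module $X = X_D$. The proof uses a source and a sink tableau, a familiar
device for tableau modules of $H_n(0)$ (see \cite{TvW}).

\begin{lemma}\label{lem: tests}
Let $i \in [n-1]$.
\begin{enumerate}
\item[(1)] The subspace $\pi_i X$ generates the module $X$ if and only if $i$
is not the last entry of a row of $T_D$.
\item[(2)] The subspace $\pi_i X$ contains a nonzero submodule of $X$ if and
only if $i$ is the last entry of a column of $T'_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq: action on X}, $\pi_i X$ is spanned by the tableaux in which $i$
is in an earlier column than $i+1$. The second case of \eqref{eq: four cases}
never occurs in $T_D$, and the fourth never occurs in $T'_D$. Hence the
conditions on $i$ in (1) and (2) say that $T_D \in \pi_i X$ and
$T'_D \in \pi_i X$, respectively.

Draw an arrow $T \to s_jT$ whenever $\pi_j \cdot T = s_jT$. Each arrow
strictly increases the \emph{weight} $\sum_{(r,c) \in D} c\,T(r,c)$. An arrow
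leaves $T$ exactly when some $j$ is in a later column than $j+1$, that is,
when $T \ne T'_D$. By \eqref{eq: four cases}, an arrow enters $T$ exactly when
some $j$ is in a lower row than $j+1$, that is, when $T \ne T_D$.

(1) Following arrows backwards from any tableau leads to $T_D$, so $T_D$
generates $X$. Thus $\pi_i X$ generates $X$ if it contains $T_D$. If it does
not, then it lies in the span of the other tableaux. This span is a proper
submodule, because no arrow enters $T_D$.

(2) No arrow leaves $T'_D$, so $\C T'_D$ is a submodule. This proves the
``if'' part. Conversely, let $N \subseteq \pi_i X$ be a nonzero submodule.
Among all tableaux that occur with nonzero coefficient in some element of $N$,
choose one of largest weight, say $T$, occurring in $v \in N$. Suppose that
there is an arrow $T \to s_jT$. Then $s_jT$ occurs in no element of $N$. But
$T$ and $s_jT$ are the only tableaux that $\pi_j$ sends to $s_jT$, so $s_jT$
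occurs in $\pi_j \cdot v \in N$, a contradiction. Hence $T = T'_D$. Since
$\pi_i X$ is spanned by tableaux and contains $v$, it contains $T'_D$.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.5]{KLO}}]\label{thm: classification}
For $P, Q \in \sfRSP_n$, the $H_n(0)$-modules $\sfM_P$ and $\sfM_Q$ are
isomorphic if and only if $\sh(\tau_P) = \sh(\tau_Q)$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop: model} gives the ``if'' part. For the converse, we show
that the isomorphism class of $X_D$ determines $D = \lambda/\mu$. An
isomorphism carries the image of $\pi_i$ onto the image of $\pi_i$, so it
preserves both properties in Lemma~\ref{lem: tests}. As $D$ is basic, the
isomorphism class thus determines the length of the $r$th row and of the $c$th
column for all $r$ and $c$.

These lengths determine the rows one at a time. Suppose that the first $r-1$
rows are known. Row $r$ has a box in column $\lambda_r$, and no box in row $r$
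or below lies further right. So $\lambda_r$ is the last column whose length
exceeds its number of boxes in the first $r-1$ rows. Subtracting the length of
row $r$ from $\lambda_r$ gives $\mu_r$.
\end{proof}

\begin{example}
The shapes $(2,1)$ and $(2,2)/(1)$ have the same skew Schur function, and for
both of them $X_D$ has basis $\{T_D, T'_D\}$. For the first shape,
$\pi_1 X_D = \C T_D$ generates the module. For the second,
$\pi_1 X_D = \C T'_D$ is a proper submodule.

The shapes $(2,2)$, $(3,2)/(1)$, and $(4,2)/(2)$ have the same row lengths.
The sets of $i$ for which $\pi_i X_D$ contains a nonzero submodule are
$\{2\}$, $\{1,3\}$, and $\{1,2,3\}$, respectively.
\end{example}

\section{Further applications}\label{sec: further}

We close with the results of \cite{KLO} on the sets $\Sigma_L(P)$ for
$P \in \sfRSP_n$. They require the converse of Lemma~\ref{lem: labels}, which
is the other direction of \cite[Lemma 3.6]{KLO}.

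\begin{lemma}\label{lem: converse}
Let $\tau$ be a Schur labeling such that $\tau(a) < \tau(b)$ whenever $a$ is
strictly above and strictly right of $b$. Then $Q = \sfposet(\tau)$ is regular
and $\tau_Q = \tau$.
\end{lemma}

\begin{proof}
Let $a \le b$, and let $e$ be a box with $a \not\le e$ and $e \not\le b$. Then
$e$ is incomparable to both $a$ and $b$. If $e$ is strictly above $a$, it is
strictly above $b$, and $\tau(e)$ is smaller than both labels. Otherwise $e$
is strictly left of $a$ and of $b$, and $\tau(e)$ is larger than both. So $Q$
is regular. Higher components have smaller labels, so $\tau_Q = \tau$.
\end{proof}

\subsection{The weak Bruhat interval $\Sigma_L(P)$}

The left weak Bruhat order on $\SG_n$ has the covers
$\gamma \lessdot s_j\gamma$ for $j \notin \Des_L(\gamma)$. Along a cover, the
inversion set $\{(x,z) \mid x < z,\ \gamma(x) > \gamma(z)\}$ grows. A poset
isomorphism between two intervals is \emph{descent-preserving} if it preserves
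$\Des_L$. In the next proof, the observation that a cover creates exactly one
descent is taken from \cite[Section 3]{LYY}. For a general description of
descent-preserving isomorphisms by relabelings, see Choi--Nam--Oh \cite{CNO}.

\begin{proposition}[{\cite[Theorems 3.9 and 4.7]{KLO}}]
Let $P \in \sfRSP_n$, $\tau = \tau_P$, and $D = \sh(\tau)$. Then $\Sigma_L(P)$
is the interval $[T_D\tau^{-1}, T'_D\tau^{-1}]_L$. An interval admits a
descent-preserving isomorphism from $\Sigma_L(P)$ if and only if it is
$\Sigma_L(Q)$ for some $Q \in \sfRSP_n$ with $\sh(\tau_Q) = D$.
\end{proposition}

\begin{proof}
Under $T \mapsto T\tau^{-1}$, the arrows in the proof of
Lemma~\ref{lem: tests} become the covers between elements of $\Sigma_L(P)$.
Every tableau lies on a directed path from $T_D$ to $T'_D$, so $\Sigma_L(P)$
is contained in the stated interval. Any $\gamma$ in that interval has its
inversion set between those of the two ends. It therefore satisfies
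$\gamma(x) \le \gamma(z)$ whenever both ends do, and so lies in $\Sigma_L(P)$.
This proves the first claim. The arrows and the descent sets depend only on
$D$ by \eqref{eq: four cases}, which proves the ``if'' part.

Let $f: \Sigma_L(P) \to I$ be a descent-preserving isomorphism. A cover
$\gamma \lessdot s_j\gamma$ moves $j$ to the right and $j+1$ to the left in
one-line notation, so $j$ is the only descent it creates. Hence
$f(s_j\gamma) = s_j f(\gamma)$ along covers, and so $f(\gamma) = \gamma u$ for
a fixed $u \in \SG_n$. Put $\tau' = u^{-1}\tau$, so that
$f(T\tau^{-1}) = T(\tau')^{-1}$.

Any two adjacent or incomparable boxes hold consecutive entries in some
$T \in \SYT(D)$: first fill all other boxes that are less than one of the two,
then the two boxes, then the rest. Since $f$ preserves descents, $\tau'$ and
$\tau$ order the labels of such a pair in the same way. By
Lemma~\ref{lem: labels}, $\tau'$ is thus a Schur labeling to which
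Lemma~\ref{lem: converse} applies, and $I = \Sigma_L(\sfposet(\tau'))$.
\end{proof}

\subsection{A characterization of regular Schur labeled skew shape posets}

A \emph{dual Knuth move} replaces $\gamma$ by $s_j\gamma$ when $j-1$ or $j+2$
stands between $j$ and $j+1$ in the one-line notation of $\gamma$. A subset of
$\SG_n$ is \emph{dual plactic-closed} if it is closed under these moves. As in
\cite{KLO}, we use a theorem of Malvenuto \cite[Theorem 1]{Mal}: if $P$ is a
poset on $[n]$ and $\Sigma_L(P)$ is dual plactic-closed, then $P \in \sfSP_n$.

\begin{proposition}[{\cite[Theorem 6.4]{KLO}}]
A poset $P$ on $[n]$ belongs to $\sfRSP_n$ if and only if $\Sigma_L(P)$ is
dual plactic-closed.
\end{proposition}

\begin{proof}
Let $P \in \sfRSP_n$ and $\tau = \tau_P$. Suppose that a dual Knuth move $s_j$
takes $T\tau^{-1}$ out of $\Sigma_L(P)$. Then the boxes $a$ and $b$ containing
$j$ and $j+1$ in $T$ are adjacent, and a box $e$ containing $j-1$ or $j+2$ has
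$\tau(e)$ between $\tau(a)$ and $\tau(b)$. The two cases are exchanged by
rotating the diagram through $180^\circ$ and replacing each entry and label
$k$ by $n+1-k$, so assume $T(e) = j-1$.

Since $a \not\le e$, regularity gives $e \le b$. The rectangle with corners
$e$ and $b$ has its entries in $\{j-1,j,j+1\}$, so it lies in one row or
column. If it contains $a$, then $\tau(a)$ is between $\tau(e)$ and $\tau(b)$.
If not, then $a$ and $e$ are the left and upper neighbors of $b$ in some
order, and $\tau(b)$ is between $\tau(a)$ and $\tau(e)$. Both conclusions
contradict the choice of $e$.

Conversely, let $\Sigma_L(P)$ be dual plactic-closed. Then $P \in \sfSP_n$ by
Malvenuto's theorem, and we put $\tau = \tau_P$. Suppose that the labels of
some component do not form an interval. Then that component has adjacent boxes
$a < b$, and another component has a box $e$, with $\tau(e)$ between $\tau(a)$
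and $\tau(b)$. Fill first all other boxes that are less than one of $e, a, b$,
then $e, a, b$ in this order, then the rest. This gives a standard Young
tableau $T$. Exchanging the entries of $a$ and $b$ is a dual Knuth move on
$T\tau^{-1}$ that leaves $\Sigma_L(P)$, a contradiction.

So the labels of each component form an interval. This is the only consequence
of regularity used in the proof of Lemma~\ref{lem: labels}. The conclusion of
that lemma therefore holds, and $P$ is regular by Lemma~\ref{lem: converse}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW}
A.~Bj\"orner and M.~L. Wachs.
Permutation statistics and linear extensions of posets.
\emph{J. Combin. Theory Ser. A}, 58:85--114, 1991.

\bibitem{CNO}
S.-I. Choi, S.-Y. Nam, and Y.-T. Oh.
Equivalence classes of lower and upper descent weak Bruhat intervals.
arXiv:2412.08413.

\bibitem{DHT}
G.~Duchamp, F.~Hivert, and J.-Y. Thibon.
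Noncommutative symmetric functions VI: free quasi-symmetric functions and
related algebras.
\emph{Internat. J. Algebra Comput.}, 12:671--717, 2002.

\bibitem{Hua}
J.~Huang.
A tableau approach to the representation theory of $0$-Hecke algebras.
\emph{Ann. Comb.}, 20:831--868, 2016.

\bibitem{JKLO}
W.-S. Jung, Y.-H. Kim, S.-Y. Lee, and Y.-T. Oh.
Weak Bruhat interval modules of the $0$-Hecke algebra.
\emph{Math. Z.}, 301:3755--3786, 2022.

\bibitem{KLO}
Y.-H. Kim, S.-Y. Lee, and Y.-T. Oh.
Regular Schur labeled skew shape posets and their $0$-Hecke modules.
\emph{Forum Math. Sigma}, 12, 2024. arXiv:2310.20571.

\bibitem{KY}
Y.-H. Kim and S.~Yoo.
Weak Bruhat interval modules for genomic Schur functions.
arXiv:2211.06575.

\bibitem{LYY}
Y.~Liao, H.~Yang, and H.~Yu.
Classification of weak Bruhat interval modules of $0$-Hecke algebras.
arXiv:2410.07990.

\bibitem{Mal}
C.~Malvenuto.
$P$-partitions and the plactic congruence.
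\emph{Graphs Combin.}, 9:63--73, 1993.

\bibitem{Sea}
D.~Searles.
Indecomposable $0$-Hecke modules for extended Schur functions.
\emph{Proc. Amer. Math. Soc.}, 148:1933--1943, 2020.

\bibitem{Sta}
R.~P. Stanley.
Ordered structures and partitions.
\emph{Mem. Amer. Math. Soc.}, no.~119, 1972.

\bibitem{TvW}
V.~Tewari and S.~van Willigenburg.
Modules of the $0$-Hecke algebra and quasisymmetric Schur functions.
\emph{Adv. Math.}, 285:1025--1065, 2015.

\end{thebibliography}

\end{document}
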